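\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Invariant flows and quasi-hamiltonian reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alekseev and Kosmann-Schwarzbach showed that, for a nondegenerate
quasi-hamiltonian space with a $D/G$-valued moment map, the symplectic
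leaves of the orbit space are the connected components of the projected
level sets of the moment map. We give a short, self-contained proof. A
dimension count shows that the hamiltonian vector fields of invariant
functions span the tangent spaces of the level sets, and the theorem
follows by projecting their flows. We use neither the transformation
rules under twisting nor Dirac geometry, and we do not assume that the
level is regular.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this article is to give an elementary proof of the reduction
theorem for moment maps with values in a homogeneous space $D/G$. For a
free and proper hamiltonian action of a connected Lie group $G$ on a
symplectic manifold $M$, the components of the reduced spaces of Marsden
and Weinstein \cite{MW} are the symplectic leaves of $M/G$. Reduction was
extended to Poisson Lie groups by Lu \cite{Lu}, and to group-valued
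moment maps by Alekseev, Malkin and Meinrenken \cite{AMM}. Alekseev and
Kosmann-Schwarzbach \cite{AK} brought these theories together by means of
Manin pairs. In their setting $M$ carries a bivector $P$ which need be
neither invariant nor Poisson, and the moment map $\mu$ takes values in
$D/G$. Their final theorem \cite[Section 5.5]{AK} states that, if $P$ is
nondegenerate and $s$ is a regular value of $\mu$, then in a smooth open
part of $M/G$ the connected components of the projection of $\mu^{-1}(s)$
are symplectic leaves.

The difficulty peculiar to this setting is that the moment map condition
involves an admissible complement of $\g$ in $\dd$. This complement may
have to be changed from point to point, and the bivector changes with it.
The proof in \cite{AK} rests on three preparatory results: the existence
of admissible complements, obtained from the Zariski topology of an
isotropic Grassmannian; the transformation rule for the $1$-forms in the
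moment map condition; and the invariance of nondegeneracy under a change
of admissible complement. It then compares tangent spaces, and the
passage from tangent spaces to leaves is not written out. Later
treatments of reduction place it within larger theories: Lie algebroids
and Dirac structures in Bursztyn and Crainic \cite{BC}, Courant morphisms
in Bursztyn, Iglesias Ponte and \v{S}evera \cite{BIS} and in Meinrenken
and Tawfik \cite{MT}, and central pairs in \v{S}evera \cite{Se}.

We avoid comparing complements by applying $P$ to the covectors that
annihilate the orbits. On these covectors all the bivectors agree, and
they map them injectively into the kernel of $\mu_*$. A dimension count
shows that they map them onto this kernel. Hence the components of the
level sets are swept out by the flows of invariant functions, whose
projections sweep out the leaves. Of the three preparatory results only
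the first remains, and we prove it in a few lines by conjugating a single
complement. From \cite{AK} we take only definitions. The other tools are
the constant rank theorem and elementary properties of flows and of
analytic functions.

The ingredients have well-known antecedents. The dimension count is the
one behind ordinary reduction and dual pairs \cite{MW}, \cite{We}. The
conservation of $\mu$ by invariant hamiltonians is the computation found
at the end of \cite{AK} and in \cite[Section 6]{AKM}. The idea of viewing
level sets as accessible sets, in the sense of Sussmann \cite{Su}, of
invariant hamiltonian flows is that of Ortega and Ratiu \cite{OR}. It is
applied to symplectic leaves in \cite{O} and \cite{FOR}, for actions that
preserve a Poisson structure. Our contribution is to show that these
arguments, applied to covectors annihilating the orbits, replace the
calculus of twists.

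Section 2 contains the definitions and the two consequences of the moment
map condition that we need. In Section 3 we construct the Poisson
structure of the orbit space and prove the reduction theorem, for all
values of $\mu$. There the projected level set has its natural topology
as a reduced space. Section 4, which is not used in the proof, treats the
topology induced from the orbit space, since \cite{AK} does not specify
one. For that topology the leaves are always the path components, and
they are the connected components when the dressing orbit is embedded. An
example shows that this last assumption cannot be omitted.

\section{Quasi-hamiltonian spaces}

In this section we recall the definitions of \cite{AK} and extract from
them what the proof requires. Manifolds are real, Hausdorff and second
countable. For an action of a Lie group on a manifold $M$, we write $x_M$
for the vector field generated by an element $x$ of the Lie algebra, and
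we extend this notation to the exterior algebra.

\subsection{Admissible complements}

Let $(D,G)$ be a {\it group pair}. Thus $D$ is a connected Lie group
whose Lie algebra $\dd$ has an invariant scalar product $(~|~)$ of
signature $(n,n)$, and $G$ is a closed connected subgroup whose Lie
algebra $\g$ is isotropic of dimension $n$. By a {\it complement} we mean
an isotropic subspace complementary to $\g$ in $\dd$. The scalar product
puts each complement in duality with $\g$. We fix one complement, $\h$.

The group $D$ acts on $S=D/G$ by left multiplication, which is called the
{\it dressing action}. A complement $\h'$ is {\it admissible} at $s=dG$
if $\xi\mapsto\xi_S(s)$ is an isomorphism from $\h'$ to $T_sS$, that is,
if $\h'\cap\Ad_d\g=0$. This is an open condition on $s$. Where it holds,
the formula
\begin{equation}\nonumber
\langle \hat x_{\h'},\xi_S\rangle=-(x|\xi),\qquad x\in\g,\ \xi\in\h',
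\end{equation}
defines an isomorphism $x\mapsto\hat x_{\h'}(s)$ from $\g$ to $T^*_sS$.

\begin{proposition}\label{adm}
Each point of $S$ has an admissible complement of the form $\Ad_a\h$,
with $a\in D$.
\end{proposition}

\begin{proof}
Let $(e_i)$ and $(\varepsilon^i)$ be dual bases of $\g$ and $\h$, and let
$\delta(a)$ be the determinant of the matrix with entries
$(\Ad_a\varepsilon^i|e_j)$. Since $\g=\g^\perp$, we have
$\delta(a)\neq0$ exactly when $\Ad_a\h\cap\g=0$. The function $\delta$ is
real-analytic on the connected group $D$, and equals $1$ at the identity.
For any $d\in D$, the product $\delta(a)\,\delta(d^{-1}a)$ is therefore
nonzero for some $a$. The isotropic subspace $\Ad_a\h$ is then
complementary to both $\g$ and $\Ad_d\g$.
\end{proof}

\subsection{Quasi-Poisson actions and moment maps}

The complement $\h$ determines a linear map $F:\g\to\bigwedge^2\g$ and an
element $\varphi\in\bigwedge^3\g$. Any complement $\h'$ determines an
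element $t\in\bigwedge^2\g$, the {\it twist} from $\h$ to $\h'$. We shall
need no formula for $F$, $\varphi$ or $t$, and the signs below will play
no role. For a bivector $P$ we set
$\langle\beta,P^\sharp\alpha\rangle=P(\alpha,\beta)$.

\begin{definition}
A {\it quasi-Poisson space} is a $G$-manifold $M$ with a bivector $P$
such that, for all $x\in\g$,
\begin{equation}\label{qP}
\tfrac12[P,P]=\varphi_M,\qquad \Lie_{x_M}P=-F(x)_M .
\end{equation}
The bivector attached to a complement $\h'$ is $P^{\h'}=P-t_M$. The space
is {\it quasi-hamiltonian} if it is equipped with a {\it moment map},
that is, an equivariant map $\mu:M\to S$ such that
\begin{equation}\label{moment}
(P^{\h'})^\sharp(\mu^*\hat x_{\h'})=x_M,\qquad x\in\g,
\end{equation}
on every open set on whose image $\h'$ is admissible.
\end{definition}

Let $A_m=\{x_M(m)\mid x\in\g\}$ be the tangent space to the orbit through
$m$, and let $A_m^\circ\subset T^*_mM$ be its annihilator. The
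multivectors $\varphi_M$, $F(x)_M$ and $t_M$ are sums of products of
vectors tangent to the orbits, so
\begin{equation}\label{kill}
i_\alpha\varphi_M=0,\quad i_\alpha F(x)_M=0,\quad i_\alpha t_M=0
\qquad\text{for }\alpha\in A_m^\circ .
\end{equation}
In particular, all the maps $(P^{\h'})^\sharp$ have the same restriction
to $A_m^\circ$.

\begin{definition}
A quasi-Poisson space is {\it quasi-symplectic} if $P^\sharp$ is
injective on $A_m^\circ$ for every $m\in M$.
\end{definition}

This holds at $m$ as soon as one of the bivectors $P^{\h'}$ is
nondegenerate at $m$. It is therefore implied by the nondegeneracy
hypothesis of \cite{AK}, whether that hypothesis is imposed on $P$ itself
or, point by point, on the bivector of an admissible complement. The name
is taken from \cite{MT}, where the condition appears in the dual form
$\im P^\sharp+A_m=T_mM$.

\begin{proposition}\label{two}
At each point $m$ of a quasi-hamiltonian space,
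\begin{equation}\label{ab}
P^\sharp(\mu^*T^*_{\mu(m)}S)\subset A_m
\qquad\text{and}\qquad
\dim A_m\leq\rank_m\mu .
\end{equation}
\end{proposition}

\begin{proof}
Choose a complement admissible at $\mu(m)$. By \eqref{moment}, the map
$(P-t_M)^\sharp\circ\mu^*$ sends $T^*_{\mu(m)}S$ onto $A_m$. This gives
the inequality. It also gives the inclusion, because $t_M^\sharp$ takes
its values in $A_m$.
\end{proof}

\section{The reduction theorem}

In this section we describe the level sets of the moment map and the
leaves of the orbit space by means of a single family of vector fields.
We use only the bivector $P$ from now on.

\subsection{The Poisson structure of the orbit space}\label{orbit}

Let $(M,P)$ be a quasi-Poisson space, and let $W\subset M$ be an
invariant open set. For invariant functions $f,g$ on $W$ we set
\begin{equation}\nonumber
X_f=P^\sharp df,\qquad \{f,g\}=X_f\,g=P(df,dg).
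\end{equation}
The next statement contains the Poisson reduction theorem of
\cite[Section 4.2]{AK}.

\begin{proposition}\label{poisson}
The vector fields $X_f$ are $G$-invariant, and $\{~,~\}$ is a Poisson
bracket on $C^\infty(W)^G$. Neither depends on the complement.
\end{proposition}

\begin{proof}
The values of $df$ lie in the spaces $A_m^\circ$, so \eqref{kill}
applies, and it gives the last assertion. By \eqref{qP} and \eqref{kill},
\begin{equation}\nonumber
[x_M,X_f]=(\Lie_{x_M}P)^\sharp df=-F(x)_M^\sharp\,df=0 .
\end{equation}
As $G$ is connected, $X_f$ is invariant, and hence so is $X_f\,g$. The
Jacobiator of three invariant functions $f,g,h$ is a constant multiple of
$[P,P](df,dg,dh)=2\varphi_M(df,dg,dh)$, which is zero.
\end{proof}

Let $p:M\to M/G$ be the projection, and let $U$ be a smooth open part of
$M/G$. As usual, this means that $U$ is a manifold and that $p$ is a
submersion from $W=p^{-1}(U)$ onto $U$. The fibre through $m\in W$ is a
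submanifold on which $G$ acts transitively, so its tangent space is
$A_m$. We identify $C^\infty(U)$ with $C^\infty(W)^G$. Then
\begin{equation}\label{ann}
A_m^\circ=p^*T^*_{p(m)}U=\{df(m)\mid f\in C^\infty(U)\},\qquad m\in W .
\end{equation}
By Proposition \ref{poisson}, $U$ is a Poisson manifold, and $X_f$
projects to the hamiltonian vector field $Y_f=\{f,\cdot\,\}$ on $U$.

\subsection{The level sets of the moment map}

\begin{proposition}\label{count}
Let $(M,P,\mu)$ be a quasi-symplectic quasi-hamiltonian space. At each
point $m$, the map $P^\sharp$ is an isomorphism from $A_m^\circ$ onto
$\ker\mu_*$.
\end{proposition}

\begin{proof}
For $\alpha\in A_m^\circ$ and $\beta\in T^*_{\mu(m)}S$, the inclusion in
\eqref{ab} gives
\begin{equation}\nonumber
\langle\beta,\mu_*P^\sharp\alpha\rangle
=-\langle\alpha,P^\sharp\mu^*\beta\rangle=0 .
\end{equation}
So $P^\sharp$ maps $A_m^\circ$ into $\ker\mu_*$, and it does so
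injectively by hypothesis. It is onto because, by the inequality in
\eqref{ab},
\begin{equation}\nonumber
\dim\ker\mu_*\leq\dim M-\dim A_m=\dim A_m^\circ . \qedhere
\end{equation}
\end{proof}

\subsection{The symplectic leaves}

Recall that the symplectic leaf through a point of a Poisson manifold is
the set of points that can be joined to it by a finite chain of
trajectories of hamiltonian vector fields \cite[Section 1]{We}.

\begin{theorem}\label{main}
Let $(M,P,\mu)$ be a quasi-hamiltonian space which is quasi-symplectic,
for instance one with a nondegenerate bivector. Let $U$ be a smooth open
part of $M/G$, let $m\in W=p^{-1}(U)$, and set $s=\mu(m)$. Then
$Z=\mu^{-1}(s)\cap W$ is a submanifold, and $p$ maps the connected
component of $m$ in $Z$ onto the symplectic leaf of $U$ through $p(m)$.
This leaf is the connected component of $p(m)$ in
\begin{equation}\nonumber
p(Z)=U\cap p(\mu^{-1}(s)),
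\end{equation}
equipped with the quotient topology from $Z$.
\end{theorem}

\begin{proof}
By Proposition \ref{count} and \eqref{ann}, at each point of $W$ the
kernel of $\mu_*$ has dimension $k=\dim U$ and consists of the values of
the vector fields $X_f$. So $\mu$ has constant rank on $W$, its level set
$Z$ is a submanifold, and the $X_f$ preserve $Z$ and span its tangent
spaces.

Call two points of $Z$ equivalent if they are joined by a finite chain of
trajectories of the $X_f$. Given $z\in Z$, choose $f_1,\dots,f_k$ such
that the $X_{f_i}(z)$ form a basis of $T_zZ$, and let $\Phi^i$ be the
flow of $X_{f_i}$. By the inverse function theorem, the points
$\Phi^1_{t_1}\circ\dots\circ\Phi^k_{t_k}(z)$, for small $t_i$, fill a
neighbourhood of $z$ in $Z$. The equivalence classes are thus open. Being
connected, they are the connected components of $Z$.

Each trajectory of $X_f$ projects to a trajectory of $Y_f$. Conversely, a
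trajectory $\gamma:[0,T]\to U$ of $Y_f$ lifts to a trajectory of $X_f$
starting at any given point above $\gamma(0)$. Indeed, near any time
$t_0$, the trajectory of $X_f$ through a point above $\gamma(t_0)$ is a
lift. So $[0,T]$ can be cut into finitely many intervals over which lifts
exist. Since $G$ preserves $X_f$ and is transitive on the fibres of $p$,
we can translate these lifts so that the first starts at the given point
and each of the others starts where the preceding one ends. It follows
that the chains issuing from $m$ project exactly onto the chains issuing
from $p(m)$. In other words, the component of $m$ projects onto the leaf
through $p(m)$.

The same holds at every point of $Z$. Hence $p(Z)$ is a disjoint union of
leaves, each of which is the image of a component of $Z$ and has a union
of components as its preimage. These leaves are therefore connected and
open in the quotient topology, so they are the connected components of
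$p(Z)$.
\end{proof}

\begin{remark}
By equivariance, $p(Z)$ with the quotient topology is the reduced space
$Z/G_s$, where $G_s$ is the stabilizer of $s$. The proof also shows that
$p_*T_mZ$ is the set of the vectors $Y_f(p(m))$, that is, the tangent
space to the leaf. This is the identity established in \cite{AK} at a
regular value.
\end{remark}

\section{The topology induced from the orbit space}

In this section we keep the hypotheses and notation of Theorem
\ref{main}, and we write $R$ for the set $p(Z)$ with the topology that it
inherits from $U$. This topology may be coarser than the quotient
topology.

\subsection{Path components and embedded orbits}

\begin{proposition}\label{induced}
The symplectic leaves contained in $R$ are its path components. If the
dressing orbit $O=G\cdot s$ is an embedded submanifold of $S$, for
instance if $G$ is compact, then they are also its connected components.
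\end{proposition}

\begin{proof}
Let $\kk$ be a vector space complement in $\g$ of the Lie algebra of
$G_s$. Choose a small ball $B$ about $0$ in $\kk$, and a small
submanifold $N\subset S$ through $s$ with $T_sS=T_sO\oplus T_sN$, so that
$(x,\nu)\mapsto\exp(x)\cdot\nu$ is a diffeomorphism from $B\times N$ onto
a neighbourhood of $s$. The sets $\exp(B)\cdot\nu$, for $\nu\in N\cap O$,
are disjoint and open in the manifold $O\cong G/G_s$. Hence $N\cap O$ is
countable. If $O$ is embedded, we shrink $N$ so that $N\cap O=\{s\}$.

Let $z\in Z$, and let $\sigma_0$ be a local section of $p$ through $z$.
On a neighbourhood $V$ of $y=p(z)$ we can write
$\mu(\sigma_0(u))=\exp(x(u))\cdot\nu(u)$, with $x(u)\in B$ and
$\nu(u)\in N$. Then $\sigma(u)=\exp(-x(u))\cdot\sigma_0(u)$ is again a
section through $z$. By equivariance, $\mu\circ\sigma=\nu$, and $\nu$
maps $R\cap V$ into $N\cap O$.

Along a path in $R\cap V$ through $y$, the continuous map $\nu$ takes
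countably many values, so it is constantly equal to $s$. Thus $\sigma$
lifts the path to $Z$, and by Theorem \ref{main} the path stays in the
leaf of $y$. Since $y\in R$ is arbitrary, the leaf is locally constant
along every path in $R$. As leaves are path connected, the first
assertion follows.

If $O$ is embedded, then $\sigma$ maps $R\cap V$ continuously into $Z$.
The preimage of the component of $z$ is a neighbourhood of $y$ in $R$,
contained in the leaf of $y$. So the leaves are open in $R$, which proves
the second assertion.
\end{proof}

\subsection{An orbit which is not embedded}

The second assertion of Proposition \ref{induced} fails for general
orbits, even for ordinary hamiltonian actions. These correspond to
$D=G\ltimes\g^*$ and $S=\g^*$ \cite[Section 5.1]{AK}.

\begin{example}
Let $G=\R\ltimes\C^2$ be the Mautner group, in which $t\in\R$ acts on
$\C^2$ by the diagonal matrix with entries $e^{it}$ and $e^{i\theta t}$,
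for an irrational $\theta$. Let $G$ act on $M=T^*G$ by the lift of left
translations. The moment map is a submersion, $M/G$ is
$\g^*\cong\R\oplus\C^2$, and both the leaves and the projected level sets
are the coadjoint orbits. Choose $s$ so that $p(\mu^{-1}(s))$ is the
orbit
\begin{equation}\nonumber
\{(a,e^{it},e^{i\theta t})\mid a,t\in\R\},
\end{equation}
and let $U$ be the complement in $\g^*$ of the line $\R\times\{(1,1)\}$.
Then $R$ consists of two leaves of $U$, given by $t>0$ and $t<0$. Each of
them is dense in $\R\times S^1\times S^1$, so $R$ is connected.
\end{example}

Thus, for an arbitrary group pair, the components in the reduction
theorem must be understood either in the reduced space, as in Theorem
\ref{main}, or as path components, as in Proposition \ref{induced}.

\begin{thebibliography}{99}

\bibitem{AK} A.~Alekseev and Y.~Kosmann-Schwarzbach,
{\it Manin pairs and moment maps},
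J. Differential Geom. {\bf 56} (2000), 133--165.
Section numbers refer to arXiv:math/9909176.

\bibitem{AKM} A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken,
{\it Quasi-Poisson manifolds},
Canad. J. Math. {\bf 54} (2002), 3--29.

\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken,
{\it Lie group valued moment maps},
J. Differential Geom. {\bf 48} (1998), 445--495.

\bibitem{BC} H.~Bursztyn and M.~Crainic,
{\it Dirac geometry, quasi-Poisson actions and $D/G$-valued moment maps},
J. Differential Geom. {\bf 82} (2009), 501--566.

\bibitem{BIS} H.~Bursztyn, D.~Iglesias Ponte and P.~\v{S}evera,
{\it Courant morphisms and moment maps},
Math. Res. Lett. {\bf 16} (2009), 215--232.

\bibitem{FOR} R.~L.~Fernandes, J.-P.~Ortega and T.~S.~Ratiu,
{\it The momentum map in Poisson geometry},
Amer. J. Math. {\bf 131} (2009), 1261--1310.

\bibitem{Lu} J.-H.~Lu,
{\it Momentum mappings and reduction of Poisson actions},
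in Symplectic Geometry, Groupoids, and Integrable Systems,
MSRI Publ. {\bf 20}, Springer, 1991, 209--226.

\bibitem{MW} J.~Marsden and A.~Weinstein,
{\it Reduction of symplectic manifolds with symmetry},
Rep. Math. Phys. {\bf 5} (1974), 121--130.

\bibitem{MT} E.~Meinrenken and S.~Tawfik,
{\it Manin pairs and moment maps revisited},
arXiv:2404.17518.

\bibitem{O} J.-P.~Ortega,
{\it Optimal reduction},
arXiv:math/0206310.

\bibitem{OR} J.-P.~Ortega and T.~S.~Ratiu,
{\it The optimal momentum map},
in Geometry, Mechanics, and Dynamics, Springer, 2002;
arXiv:math/0203040.

\bibitem{Se} P.~\v{S}evera,
{\it Left and right centers in quasi-Poisson geometry of moduli spaces},
Adv. Math. {\bf 279} (2015), 263--290.

\bibitem{Su} H.~J.~Sussmann,
{\it Orbits of families of vector fields and integrability of
distributions},
Trans. Amer. Math. Soc. {\bf 180} (1973), 171--188.

\bibitem{We} A.~Weinstein,
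{\it The local structure of Poisson manifolds},
J. Differential Geom. {\bf 18} (1983), 523--557.

\end{thebibliography}

\end{document}
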